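\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}

\newcommand{\es}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\her}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\rest}{\!\upharpoonright\!}
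\newcommand{\univ}[1]{\lfloor #1\rfloor}

\title{The definability of $\es$ from $\es\upharpoonright\aleph_1$\\
via minimal definable hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg showed that if a short extender mouse $M$ satisfies the Power
Set Axiom, then its extender sequence is $\Delta_2$-definable over its
universe from $M|\aleph_1^M$. We give a simpler proof under the same
hypotheses.

For $\kappa$ regular and uncountable in $M$, consider all ways of presenting
$\her_{\kappa^+}^M$ as a premouse which has condensation and extends
$M|\aleph_1^M$. We take one whose parameter-free hull has least height, and
show that it has no competitor. The only consequence of iterability needed is
$\Sigma_1$-condensation for passive premice.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a premouse $M$, we denote its universe by $\univ{M}$ and its extender
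sequence, without the active extender, by $\es^M$. We put
$\mm^M=M|\aleph_1^M$ and abbreviate the Power Set Axiom by $\PS$. To call
$\es^M$ definable is to say that the class
$\{\es^M\rest\alpha\mid\alpha<\OR^M\}$ is definable.

The universe of a mouse is constructed from its extender sequence. This note
concerns two questions about the reverse direction:
\begin{enumerate}[label=--]
\item How much of $\es^M$ must be given for the rest to be definable over
$\univ{M}$?
\item (Steel) In a mouse modelling $\ZFC$, is there one subset of $\aleph_1$
from which every set is ordinal definable?
\end{enumerate}
No parameter is needed for $L[U]$ (Kunen), for the mice $M_n$ (Steel), or for
mice which know enough of their own iteration strategy (Schlutzenberg
\cite{selfit}); see \cite[\S1]{def} for the history. The general answer is
the main theorem of \cite{def}.

\begin{tm}[Schlutzenberg]\label{tm:main}
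Suppose that the premouse $M$ is $(0,\om_1+1)$-iterable and satisfies $\PS$,
and put $\mm=\mm^M$. Then $\es^M$ is $\Delta_2$-definable over $\univ{M}$
from the parameter $\mm$.

In particular, if $\univ{M}\models\ZFC$, then
$\univ{M}\models\text{``}V=\HOD_{\{\mm\}}\text{''}$, and $M$ satisfies $\ZFC$
with the schemata extended to the premouse language.
\end{tm}

There are two proofs in \cite{def}. The one in \cite[\S3]{def} is an induction
on cardinals, with a case analysis that uses extender maximality and phalanx
comparisons. The one in \cite[\S4]{def} is the simplest earlier proof we know
of, and is the closest to ours; related methods appear in \cite{vm2} and
\cite{odle}. It shows that two premice with universe $\her_{\kappa^+}^M$,
which satisfy condensation and extend $\mm$, are equal. The obstacle is that
condensation applies only to sound hulls, and a hull containing a prescribed
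parameter need not be sound. That proof therefore interleaves the two
hierarchies $\om$ times, to reach levels with a common universe. It then
builds a finite parameter whose hulls in the two models are both sound and
have the same ordinals. This is done by a descending recursion through the
cardinals (a variant of \cite[Lemma 2.3]{def}), run in both models at once,
with condensation used at each step to obtain solidity witnesses.

We prove such a uniqueness statement without the interleaving and without the
construction of a parameter. Instead of fitting a hull to two given premice,
we choose the premice to fit their parameter-free hulls. Those hulls always
collapse to segments of $\mm$. Take a premouse $P$ for which this segment is
shortest. If $P$ has a competitor, then it can define one, $Q$, whose theory
is different from its own. But then the hull of $Q$ is contained in the hull
of $P$, so the two collapse to the same segment of $\mm$, and the theories are
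equal after all.

As far as we know, this minimization is new; the other ingredients are not.
The uniqueness statement, its formulation through the Jensen stack, and the
idea of identifying two collapsed hulls by their height come from
\cite[\S4]{def}. Lemma \ref{lem:jensen} is Jensen's (see
\cite[Lemma 3.1]{stacking} and \cite[\S3]{def}), and Lemma \ref{lem:hull} is a
version of a folklore fact. Both are proved below. That a least
counterexample is definable, and so lies in every hull, is familiar from
Jensen's proof of $\diamondsuit$ in $L$. No result proved in \cite{def} is
used.

\subsection{Conventions and notation}

As in \cite{def}, premice have Mitchell-Steel indexing \cite{fsit,outline} and
only short extenders, which may be of superstrong type. We write $N|\alpha$
for the segment of $N$ of height $\alpha$, and $N||\alpha$ for that segment
with its active extender removed. The symbols $\ins$ and $\pins$ mean
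``segment'' and ``proper segment'', and $<_N$ is the canonical wellorder of
$N$. For sound $N$, the premouse of height $\OR^N+\om$ extending $N$ is
$\J(N)$. Definability and elementarity for a premouse refer to the language
with a predicate for its extender sequence.

We use the following basic facts freely. Proper segments of premice are sound,
and segments of $(0,\om_1+1)$-iterable premice are $(0,\om_1+1)$-iterable. If
$\lambda<\OR^N$ is regular and uncountable in $N$, then $N|\lambda$ is a
passive model of $\ZFC^-$ with universe $\her_\lambda^N$. A premouse
satisfying $\PS$ has no largest cardinal, and so is passive.

We need to verify soundness only at the first level, for passive $K$. Write
$\Hull_1^K(X)$ and $\Th_1^K(X)$ for the $\Sigma_1$ hull and the $\Sigma_1$
theory of $K$ with parameters from $X$. Order finite sets of ordinals by
$p<q$ iff $\max(p\mathbin{\triangle}q)\in q$. Then $p_1^K$ is the least $p$
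with $\Th_1^K(\rho_1^K\cup p)\notin K$, and $K$ is \emph{$1$-sound} iff
$K=\Hull_1^K(\rho_1^K\cup p_1^K)$ and
\[ \Th_1^K\big(\alpha\cup(p_1^K\setminus(\alpha+1))\big)\in K
   \quad\text{for each }\alpha\in p_1^K. \]
The last requirement is \emph{solidity}.

\section{Condensation and the Jensen stack}\label{sec:stack}

We start with the two standard results that we quote.

\begin{dfn}\label{dfn:condensing}
A passive premouse $N$ is \emph{condensing} iff $K\pins N$ whenever:
\begin{enumerate}[label=--]
\item $K\in N$ is a passive $1$-sound premouse and $\rho=\rho_1^K<\OR^K$,
\item $N|\rho$ is passive, and
\item there is a $\Sigma_1$-elementary $\pi:K\to N$ with $\pi\rest\rho=\id$.
\end{enumerate}
\end{dfn}

\begin{fact}[Condensation]\label{fact:cond}
Every passive $(0,\om_1+1)$-iterable premouse is condensing.
\end{fact}

This is a special case, at degree $0$, of the usual condensation theorem, on
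which both proofs in \cite{def} also rely. It is proved from normal
iterability in \cite[Theorem 5.2]{inheriting}, and restated in
\cite[\S1.2]{fsfni}.\footnote{For $K\in N$, that theorem lists three
alternatives to $K\pins N$. In two of them $N|\rho$ is active. In the third,
$K$ is an ultrapower of a segment of $N$ and $\rho_1^K<\rho$. Definition
\ref{dfn:condensing} excludes all three.}
The second fact underlies the amenable coding of the active extender; see
\cite[2.9--2.10]{outline}.

\begin{fact}\label{fact:cof}
If $N$ is an active premouse whose active extender has critical point $\mu$,
then $\mu^{+N}<\OR^N$, and there is a non-decreasing cofinal map
$\mu^{+N}\to\OR^N$ which is definable over $N$.
\end{fact}

Fix $M$ and $\mm$ as in Theorem \ref{tm:main}. From here through Theorem
\ref{tm:unique} \emph{we work in $M$}. Fix a regular uncountable cardinal
$\kappa$ and put $\her=\her_{\kappa^+}$. (Everything takes place inside
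$M|\kappa^{++}$, a model of $\ZFC^-$.) Definability over $\her$ refers to the
language $\{\in\}$. Note that $\kappa$ is definable over $\her$, as its
largest cardinal.

\begin{dfn}
A \emph{presentation} is a passive premouse $P$ such that $\univ{P}=\her$,
$\mm\pins P$, and every passive proper segment of $P$ is condensing.
\end{dfn}

By Fact \ref{fact:cond}, $M|\kappa^+$ is a presentation. Our goal is to show
that there is no other. Every presentation $P$ satisfies $\ZFC^-$, and
$P|\kappa$ has universe $\her_\kappa$.

\begin{lem}\label{lem:reflect}
Let $P$ be a presentation, $x\in P$ and $\lambda\in\{\kappa,\kappa^+\}$. Then
there is $X\elem P$ of size less than $\lambda$ such that $x\in X$,
$\gamma=X\cap\lambda$ is an ordinal, $P|\gamma$ is passive, and
$P|\gamma\elem P|\lambda$.
\end{lem}

\begin{proof}
Taking the union of an $\om$-chain, we get $X\elem P$ of size less than
$\lambda$ such that $x\in X$ and $\gamma=X\cap\lambda$ is an ordinal of
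cofinality $\om$. Then $P||\gamma=X\cap(P|\lambda)\elem P|\lambda$. So the
successor cardinals of $P||\gamma$ are true successor cardinals, and hence
regular. If $P|\gamma$ were active, then $\gamma$ would have uncountable
cofinality by Fact \ref{fact:cof}.
\end{proof}

\begin{dfn}
For a premouse $B$ of height $\kappa$, let $\Ss(B)$ be the set of passive,
$1$-sound, condensing premice $R\in\her$ with $B\pins R$ and
$\rho_1^R=\kappa$.
\end{dfn}

\begin{lem}[Jensen]\label{lem:jensen}
If $P$ is a presentation, then $\Ss(P|\kappa)$ is a cofinal set of proper
segments of $P$.
\end{lem}

\begin{proof}
Since $\kappa$ is the largest cardinal of $P$, cofinally many $S_0\pins P$
project to $\kappa$. For these, $\rho_1^{\J(S_0)}=\kappa$. So cofinally many
$S\pins P$ belong to $\Ss(P|\kappa)$.

Now let $R\in\Ss(P|\kappa)$, and take such an $S$ with $\OR^R<\OR^S$. Apply
Lemma \ref{lem:reflect} with $x=(R,S)$ and $\lambda=\kappa$. Let $\pi$ be the
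inverse of the transitive collapse of $X$, and let
$\pi(\bar R,\bar S,\gamma)=(R,S,\kappa)$. Then $\bar R$ is passive and
$1$-sound with $\rho_1^{\bar R}=\gamma<\OR^{\bar R}$. Also
$\bar R\in\her_\kappa\subseteq R$, and $R|\gamma=P|\gamma$ is passive. Since
$R$ is condensing, $\pi\rest\bar R$ shows that $\bar R\pins R$, and hence
$\bar R\pins P|\kappa$. Likewise $\bar S\pins P|\kappa$. Thus
$\bar R\pins\bar S$, and applying $\pi$ gives $R\pins S\pins P$.
\end{proof}

So first order statements over $\her$ can quantify over presentations:

\begin{cor}\label{cor:def}
Each presentation $P$ is definable over $\her$ from $P|\kappa$, by a formula
which does not depend on $P$. The set
$\{P|\kappa\mid P\text{ is a presentation}\}$ is definable over $\her$ from
$\mm$.
\end{cor}

\begin{proof}
The relation ``$R\in\Ss(B)$'' is definable over $\her$, because all the
embeddings relevant to whether $R$ is condensing belong to $\her$. By Lemma
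\ref{lem:jensen}, $P$ is the union of $\Ss(P|\kappa)$. Moreover, a premouse
$B$ of height $\kappa$ has the form $P|\kappa$ for a presentation $P$ iff
$\mm\ins B$, the set $\Ss(B)$ is linearly ordered by $\ins$, every element of
$\her$ belongs to a member of $\Ss(B)$, and all passive segments of members of
$\Ss(B)$ are condensing.
\end{proof}

\section{Minimal definable hulls}\label{sec:hulls}

\begin{dfn}
For a presentation $P$, let $D_P$ be the set of elements definable over $P$
without parameters. Since $<_P$ is definable, $D_P\elem P$. Let $\bar P$ be
the transitive collapse of $D_P$.
\end{dfn}

\begin{lem}\label{lem:hull}
If $P$ is a presentation, then $\bar P\pins\mm$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reflect} with $\lambda=\kappa^+$, there is a passive
$N\pins P$ with $N\elem P$. As $N\pins\J(N)\pins P$, the premouse $\J(N)$ is
condensing and $N\elem_1\J(N)$. The uncollapse map $\sigma:\bar P\to N$ is
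fully elementary. So $\bar P$ is sound, and $\sigma$ extends to a
$\Sigma_1$-elementary map
\[ \pi:K=\J(\bar P)\to\J(N),\qquad
   \pi(f(\bar P,x))=f(N,\sigma(x)), \]
where $f$ ranges over rudimentary functions and $x$ over $\bar P$. It follows
that $\bar P\elem_1K$.

We check that $K$ is $1$-sound. Let $\delta=\OR^{\bar P}$. Every element of
$\bar P$ is definable over $\bar P$, so $K=\Hull_1^K(\{\delta\})$. Hence
$\rho_1^K=\om$ and $p_1^K\leq\{\delta\}$. On the other hand,
\[ \Th_1^K(\delta)=\Th_1^{\bar P}(\delta)\in K. \]
This shows both that $p_1^K\not\subseteq\delta$, so that $p_1^K=\{\delta\}$,
and that this parameter is solid.

Finally, $K$ is countable, so $K\in\mm\subseteq\J(N)$. Condensation with
$\rho=\om$ now gives $K\pins\J(N)$, and therefore $\bar P\pins K\pins\mm$.
\end{proof}

\begin{tm}\label{tm:unique}
The only presentation is $M|\kappa^+$.
\end{tm}

\begin{proof}
Let $P$ be any presentation. Enumerating $\her$ along $<_P$ gives an
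isomorphic copy of $P$ with universe $\kappa^+$, which we code by G\"odel
pairing as a set $A_P\subseteq\kappa^+$. This set is definable over $P$,
uniformly in $P$, and it determines $P$ by transitive collapse.

Suppose there is more than one presentation. Let $\xi$ be the least ordinal
which belongs to $A_P$ for some, but not all, presentations $P$. By Corollary
\ref{cor:def}, $\xi$ is definable over $\her$ from $\mm$. Every presentation
has universe $\her$, and defines $\mm$ as its own segment of height $\om_1$.
So there is a single sentence $\psi$ such that for every presentation $P$,
\[ P\models\psi\iff\xi\in A_P. \]
Thus $\psi$ holds in some presentations and fails in others.

Choose a presentation $P$ with $\OR^{\bar P}$ as small as possible. Among the
presentations $Q$ which disagree with $P$ about $\psi$, take the one for which
$Q|\kappa$ is $<_P$-least. By Corollary \ref{cor:def}, first $Q|\kappa$, and
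then the whole structure $Q$, is definable over $P$ without parameters. Hence
$D_Q\subseteq D_P$, and so $\OR^{\bar Q}\leq\OR^{\bar P}$. By the choice of
$P$, these heights are equal. By Lemma \ref{lem:hull}, both $\bar P$ and
$\bar Q$ are segments of $\mm$, so $\bar P=\bar Q$. But then $P$ and $Q$ have
the same theory, although they disagree about $\psi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $C=\{\es^M\rest\alpha\mid\alpha<\OR^M\}$. By Corollary \ref{cor:def} and
Theorem \ref{tm:unique}, there is a formula $\varphi$ in the language
$\{\in\}$ such that whenever $\kappa$ is regular and uncountable in $M$ and
$x\in h=\her_{\kappa^+}^M$,
\[ x\in C\iff h\models\varphi(x,\mm). \]
It says that $x$ is a proper initial segment of the extender sequence of some
presentation, and it does not depend on $\kappa$. Since $M$ has no largest
cardinal, every $x\in M$ belongs to such an $h$.

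Fix a finite fragment $T$ of $\ZFC^-$ which suffices for forming transitive
closures, pairing ordinals, and collapsing wellfounded extensional relations.
Let $\chi(h,\kappa)$ be the $\Pi_1$ formula asserting that:
\begin{enumerate}[label=--]
\item $h$ is a transitive model of $T$ and $\kappa\in h$,
\item $h\models$ ``$\kappa$ is regular and uncountable, and every set has size
at most $\kappa$'', and
\item every subset of $\kappa$ belongs to $h$.
\end{enumerate}
Members of $\her_{\kappa^+}^M$ are coded by subsets of $\kappa$ in $M$. So
$\univ{M}\models\chi(h,\kappa)$ iff $\kappa$ is regular and uncountable in $M$
and $h=\her_{\kappa^+}^M$. Writing $\varphi^h$ for the relativization of
$\varphi$ to $h$, which is $\Sigma_0$, we therefore have, over $\univ{M}$,
\begin{align*}
x\in C&\iff\exists h,\kappa\ 
 \big[\chi(h,\kappa)\wedge x\in h\wedge\varphi^h(x,\mm)\big]\\
&\iff\forall h,\kappa\ 
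 \big[\big(\chi(h,\kappa)\wedge x\in h\big)\rightarrow\varphi^h(x,\mm)\big].
\end{align*}
The first definition is $\Sigma_2$ and the second is $\Pi_2$.

Now suppose $\univ{M}\models\ZFC$. Since $M$ is passive and $\es^M$ is
definable from $\mm$, every instance of Separation or Collection in the
premouse language translates into one in the language $\{\in\}$, with $\mm$ as
a further parameter. So $M\models\ZFC$. Also $<_M$ is a set-like wellorder of
$\univ{M}$ definable from $\mm$, so
$\univ{M}\models\text{``}V=\HOD_{\{\mm\}}\text{''}$.
\end{proof}

\begin{rem}
The defining formulas do not depend on $M$. Iterability was used only to see
that the passive proper segments of $M$ are condensing, so Theorem
\ref{tm:main} holds for every premouse which satisfies $\PS$ and has this
property. We have not addressed the further results of \cite{def}, on extender
maximality, on mice with a largest cardinal, and on generic extensions.
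\end{rem}

\end{document}
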